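\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Tight Erd\H{o}s-P\'osa bounds for long cycles\\ through prescribed vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that a graph with a prescribed vertex set $S$ either has $k$ disjoint cycles of length at least $\ell$ that each meet $S$, or has $3(k-1)\ell+O(k\log k)$ vertices meeting all such cycles. This is best possible up to a constant factor and confirms a conjecture of Bruhn, Joos and Schaudt.

We also prove the bound $(k-1)\ell+O(k^{3/2}\ell^{17/18})$, whose leading term is exact. The case $k=2$ settles asymptotically a conjecture of Birmel\'e, Bondy and Reed.
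\end{abstract}

\section{Introduction}

If a few vertices meet all cycles of a graph, then the graph cannot have many disjoint cycles. Erd\H os and P\'osa proved an approximate converse, with a bound of optimal order.

\begin{theorem}[Erd\H os and P\'osa~\cite{EP65}]\label{thm:ep}
In a graph without $k$ disjoint cycles, some set of $O(k\log k)$ vertices meets all cycles.
\end{theorem}

Such a set is called a \emph{hitting set}. Two much studied variants ask for cycles of length at least $\ell$, which we call \emph{long}, or for \emph{$S$-cycles}, those that meet a given vertex set $S$. Kakimura, Kawarabayashi and Marx~\cite{KKM11} found hitting sets of bounded size for $S$-cycles, and Pontecorvi and Wollan~\cite{PW12} reduced the size to $O(k\log k)$. For long cycles, Fiorini and Herinckx~\cite{FH14} obtained $O(\ell k\log k)$. The two constraints were then combined.

\begin{theorem}[Bruhn, Joos and Schaudt~\cite{BJS18}]\label{thm:bjs}
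In a graph without $k$ disjoint long $S$-cycles, some set of $O(\ell k\log k)$ vertices meets all long $S$-cycles.
\end{theorem}

Bruhn, Joos and Schaudt conjectured that $O(k(\ell+\log k))$ vertices are enough. This has been proved when $S$ is the whole vertex set.

\begin{theorem}[Mousset, Noever, \v Skori\'c and Weissenberger~\cite{MNSW17}]\label{thm:mnsw}
In a graph without $k$ disjoint long cycles, some set of $6k\ell+O(k\log k)$ vertices meets all long cycles.
\end{theorem}

Mousset et al.\ asked whether their theorem extends to $S$-cycles. To our knowledge, Theorem~\ref{thm:bjs} has remained the best bound; see Ahn and Kwon~\cite{AK26}. We prove the conjecture, and the constant we obtain also improves Theorem~\ref{thm:mnsw}.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $\ell\ge3$ be integers, let $G$ be a graph and let $S\subseteq V(G)$. Then at least one of the following holds:
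\begin{enumerate}[\rm (a)]
\item $G$ has $k$ disjoint $S$-cycles of length at least $\ell$;
\item some set $X$ of vertices with $|X|\le 3(k-1)\ell+O(k\log k)$ meets every $S$-cycle of length at least $\ell$.
\end{enumerate}
\end{theorem}

Both terms are necessary. The complete graph on $k\ell-1$ vertices requires $|X|\ge(k-1)\ell$, and subdivisions of the examples in~\cite{EP65} require $|X|=\Omega(k\log k)$ for every $\ell$. Our second result shows that the complete graph is asymptotically extremal whenever $k=o(\ell^{1/9})$.

\begin{theorem}\label{thm:sharp}
Theorem~\ref{thm:main} remains true with the bound
\[|X|\le(k-1)\ell+O(k^{3/2}\ell^{17/18}).\]
\end{theorem}

This appears to be new even for $k=2$ and $S=V(G)$. In that case Birmel\'e, Bondy and Reed~\cite{BBR07} conjectured that $\ell$ vertices suffice, and proved that $2\ell+3$ do. Their bound was lowered to $5\ell/3+29/2$ by Meierling, Rautenbach and Sasse~\cite{MRS14} and to $3\ell/2+7/2$ by Ma and Zu~\cite{MZ}. Theorem~\ref{thm:sharp} gives $\ell+O(\ell^{17/18})$.

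\medskip
Theorem~\ref{thm:main} rests on a result in which lengths play no part. For an edge set $F$, an \emph{$F$-cycle} is a cycle with an edge in $F$. Given any colouring of the edges, call a path or cycle \emph{mixed} if it uses at least two colours.

\begin{theorem}\label{thm:mixed}
Let $G$ be an edge-coloured graph and let $F\subseteq E(G)$. If $G$ does not have $k$ disjoint mixed $F$-cycles, then some set of $O(k\log k)$ vertices meets all mixed $F$-cycles.
\end{theorem}

Huynh, Joos and Wollan~\cite{HJW19} used a refinement of the flat wall theorem to show that the cycles meeting each of two vertex sets $S_1,S_2$ have the Erd\H os-P\'osa property. Theorem~\ref{thm:mixed} gives the optimal bound $O(k\log k)$ for these cycles. Indeed, let $F$ consist of the edges incident with $S_1$, give every edge incident with $S_2$ its own colour, and use one more colour for all other edges.

\section{Preliminaries and short discussion}

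Graphs are finite and simple, and logarithms are to base~$2$. Constants hidden in $O(\cdot)$ are absolute unless a subscript says otherwise. We write $xPy$ for the subpath of $P$ between $x$ and $y$. For a vertex set $A$, an \emph{$A$-path} is a path with at least one edge that meets $A$ exactly in its ends. For a subgraph $H$, an \emph{$H$-path} is a $V(H)$-path with no edge in $H$. The \emph{packing number} of a set of cycles is the largest number of disjoint cycles in it. A cycle that is not long is \emph{short}.

The $S$-cycles are the $F$-cycles for the set $F$ of edges incident with $S$. We therefore prove Theorems~\ref{thm:main} and~\ref{thm:sharp} for $F$-cycles.

We often use Menger's theorem, and the fact that any two edges of a $2$-connected graph lie on a common cycle. Besides Theorem~\ref{thm:ep}, we need the following case of a theorem on group-labelled graphs.

\begin{theorem}[Chudnovsky et al.~\cite{CGGGLS06}]\label{thm:paths}
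Label the edges of a graph with vectors over $\mathbb F_2$, and call a path non-zero if its labels have non-zero sum. If there are at most $t$ disjoint non-zero $A$-paths, then some set of at most $2t$ vertices meets all non-zero $A$-paths.
\end{theorem}

As in Mousset et al.~\cite{MNSW17}, we prove Theorem~\ref{thm:main} by first deleting long cycles of length $O(\ell)$. This leaves a gap in the lengths of the $F$-cycles. We show that the long $F$-cycles are then the mixed $F$-cycles of a suitable colouring, so Theorem~\ref{thm:mixed} finishes the proof at a cost independent of $\ell$.

Following Simonovits~\cite{Sim67}, the proofs in~\cite{BJS18,FH14,MNSW17,PW12} grow a maximal subgraph all of whose cycles are of the desired kind. We do this too, in Lemma~\ref{lem:windows}. However, we start from a subgraph that has already been built with the help of a minimum hitting set.

For Theorem~\ref{thm:sharp} we look for a long cycle that can be cut off by little more than $\ell$ vertices, however long it is. Three ingredients of that proof have precedents. Letting a minimal counterexample orient the small separations is standard; see for instance~\cite{HJW19}. Lemma~\ref{lem:three} is a crude relative of a theorem of Bondy and Locke~\cite{BL81}. Crossing chords were used to shorten a cycle slightly by Gir\~ao, Kittipassorn and Narayanan~\cite{GKN19}.

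\section{The proofs}

\subsection{Windows}

Our first lemma serves in both main proofs. Given a subgraph $H$, call a path in $H$ \emph{bare} if all its vertices have degree~$2$ in $H$.

\begin{lemma}\label{lem:windows}
Let $\cC$ be a set of cycles of $G$ with packing number at most $\nu$, where $\nu\ge1$, and let $d\ge3$ and $p\ge6$. Let $H\subseteq G$ have maximum degree at most $d$ and at most $\lambda$ vertices of degree less than~$2$, and let all cycles of $H$ belong to $\cC$. Let $Y\subseteq V(H)$ be such that every cycle of $G$ containing a bare path through three vertices of $Y$ belongs to $\cC$.

Then, for some $z=O(d\nu\log2\nu+\lambda)$ depending only on $d,\nu,\lambda$, there are a set $Z$ of at most $z$ vertices and at least $|Y|/p-z$ disjoint bare paths in $G-Z$, called \emph{windows}, such that every window $P$ has the following properties.
\begin{enumerate}[\rm (i)]
\item It contains exactly $p$ vertices $y_1,\dots,y_p$ of $Y$, in this order, and its ends are $y_1$ and $y_p$. We call $y_1Py_3$ and $y_{p-2}Py_p$ its \emph{flanks}.
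\item It lies in a subgraph $R_P$ of $G-Z$ that contains no cycle of $\cC$. For every $W\supseteq Z$, each component of $R_P-W$ that avoids both flanks is a component of $G-W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a maximal subgraph $H'\supseteq H$ of $G$ such that $H'$ has maximum degree at most $d$, all its cycles belong to $\cC$, and all its vertices of degree less than~$2$ lie in $H$. By Theorem~\ref{thm:ep}, deleting $O(\nu\log2\nu)$ vertices turns $H'$ into a forest. Thus $|E(H')|-|V(H')|\le\rho$ for some $\rho=O(d\nu\log2\nu)$. Consequently $\sum(\deg_{H'}v-2)\le2\rho+2\lambda$, where the sum runs over the vertices of degree at least~$3$ in $H'$.

Let $Z$ consist of these vertices, the vertices of degree less than~$2$ in $H$, and one vertex from each component of $H'$ that is a cycle. Both $|Z|$ and the sum of the $H'$-degrees in $Z$ are $O(\rho+\lambda+\nu)$. Every component of $H'-Z$ is a path that sends two edges to $Z$, so the number $\sigma$ of components obeys the same bound. A component that meets $H$ is a bare path of $H$. We can therefore find at least $|Y|/p-|Z|-\sigma$ disjoint bare paths in $H'-Z$ that satisfy~(i).

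By a \emph{bridge} we mean an edge of $G-Z$ outside $H'$ with both ends in $H'$, or a component of $G-V(H')$ together with its edges to $H'-Z$. For each chosen path $P$, let $R_P$ be the union of $P$ and all bridges attached to a vertex of $P$ outside the flanks. Then $R_P$ contains every edge of $G-Z$ incident with a vertex of $R_P$ outside the flanks. This gives the second assertion of~(ii).

These bridges have all their attachments on $P$. Otherwise an $H'$-path $Q$ joins a vertex of $P$ outside the flanks to a vertex of $H'-Z$ outside $P$. Both ends of $Q$ have degree~$2$ in $H'$. Every cycle of $H'\cup Q$ through $Q$ contains a flank of $P$ and so belongs to $\cC$, contrary to the maximality of $H'$.

Hence the graphs $R_P$ are pairwise disjoint, and at most $\nu$ of them contain a cycle of $\cC$. We discard the corresponding paths.
\end{proof}

\subsection{Cycles through two edge sets}

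An \emph{$(F_1,F_2)$-cycle} is a cycle with an edge in $F_1$ and an edge in $F_2$.

\begin{lemma}\label{lem:two}
Let $K,\nu\ge1$ be integers, and let $F_1,F_2\subseteq E(G)$ be disjoint. Suppose that the $(F_1,F_2)$-cycles have packing number at most $\nu$. Suppose also that, for every $W\subseteq V(G)$, all but at most $K(|W|+\nu)$ edges of $F_1\cup F_2$ lie on $(F_1,F_2)$-cycles of $G-W$. Then $|F_1\cup F_2|=O_K(\nu\log2\nu)$.
\end{lemma}

\begin{proof}
Let $Y$ be a minimum set separating $V(F_1)$ from $V(F_2)$, and put $\mu=|Y|$. As $G-Y$ has no $(F_1,F_2)$-cycle, we have $|F_1\cup F_2|\le K(\mu+\nu)$. It suffices to bound $\mu$.

Write $G=G_1\cup G_2$, where $G_1,G_2$ are edge-disjoint, $V(G_1)\cap V(G_2)=Y$ and $F_i\subseteq E(G_i)$. Every $(F_1,F_2)$-cycle has at least two vertices in $Y$. Fix an integer $\Delta\ge3$, to be chosen later. We construct a forest in each $G_i$, beginning with $G_1$.

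By Menger's theorem, $G_1$ contains disjoint, possibly trivial, paths $P_y$ ($y\in Y$), where $P_y$ joins $y$ to an end of an edge $e_y\in F_1$. Start with $T=\bigcup_yP_y$. We modify $T$ so that it remains a forest in $G_1$ containing $Y$, and so that
\begin{itemize}
\item $T$ has maximum degree at most $\Delta$;
\item every path in $T$ between two vertices of $Y$ has an edge in $F_1$;
\item every component of $T$ either contains two vertices of $Y$ or equals some $P_y$, in which case we call $y$ \emph{lonely}.
\end{itemize}

Let $W$ be the current set of vertices of degree $\Delta$. Suppose that $y$ is lonely and $e_y$ lies on an $(F_1,F_2)$-cycle $C$ of $G-W$. Put $B=V(T-P_y)\cup\{y\}$. Since $B\supseteq Y$, the cycle $C$ contains a $B$-path $L$ through $e_y$, and $L\subseteq G_1$. Follow $P_y$ from $y$ to its first vertex on $L$, and continue along $L$ through $e_y$ to an end of $L$. This gives a path from $y$ through $e_y$ that meets $T-P_y$ exactly in its last vertex. That vertex is not in $W$. We replace $P_y$ with this path. All three properties are preserved, and there are now fewer lonely vertices.

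The process stops after at most $\mu$ steps. Each step increases the sum $\sum_v\max(\deg_Tv-2,0)$ by at most one, so in the end $|W|\le\mu/(\Delta-2)$. An edge is $e_y$ for at most two vertices $y$. By hypothesis, the number of lonely vertices is thus at most $\lambda/2$, where
\[\lambda=4K\Bigl(\frac{\mu}{\Delta-2}+\nu\Bigr).\]
Repeatedly delete leaves that are not in $Y$, and call the resulting forest $T_1$. Construct $T_2\subseteq G_2$ in the same way, using $F_2$.

Put $H=T_1\cup T_2$, and let $Y'$ be the set of vertices of $Y$ that are lonely in neither forest. Then $H$ has maximum degree at most $2\Delta$, and its vertices of degree less than~$2$ lie in $Y\setminus Y'$, a set of size at most $\lambda$. Every cycle of $H$ contains a $Y$-path in $T_1$ and one in $T_2$, so it is an $(F_1,F_2)$-cycle.

Now consider a bare path of $H$. Between any two vertices of $Y'$ on it there is an edge of $F_1\cup F_2$. Moreover, a vertex of $Y'$ of degree~$2$ has one edge in each forest. Hence a bare path through three vertices of $Y'$ has edges in both $F_1$ and $F_2$. We may therefore apply Lemma~\ref{lem:windows} to $H$ and $Y'$, with $p=2K+10$. We obtain a set $Z$ and $w$ windows, where
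\begin{equation}\label{eq:w}
w\ge(\mu-\lambda)/p-z,\qquad |Z|\le z=O(\Delta\nu\log2\nu+\lambda).
\end{equation}

Let $P$ be a window. The subpath $y_3Py_5$ has edges in both $F_1$ and $F_2$, and these lie in different blocks of $R_P$. So some inner vertex of $y_3Py_5$ separates, in $R_P$, the part of $P$ before it from the part after it. The same is true of $y_{p-4}Py_{p-2}$. Add these two vertices to $Z$ for every window, and call the resulting set $W'$.

By~(ii), each path $y_5Py_{p-4}$ lies in a component of $G-W'$ without an $(F_1,F_2)$-cycle. Each such path has at least $p-9=2K+1$ edges in $F_1\cup F_2$. The hypothesis gives $(2K+1)w\le K(z+2w+\nu)$, that is, $w\le K(z+\nu)$. Together with~\eqref{eq:w}, this yields
\[\mu=O_K\Bigl(\Delta\nu\log2\nu+\frac{\mu}{\Delta-2}\Bigr),\]
with a constant independent of $\Delta$. Choosing $\Delta$ large in terms of $K$ completes the proof.
\end{proof}

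\subsection{Mixed cycles}

In this subsection $\cC$ is the set of mixed $F$-cycles of $G$, and $\nu\ge1$ is its packing number. Call a block of a subgraph of $G$ \emph{good} if it contains a cycle of $\cC$. A family of disjoint paths is \emph{$K$-robust} if, for every $W\subseteq V(G)$, all but at most $K(|W|+\nu)$ of its members are contained in good blocks of $G-W$. We apply this term to vertex sets as well, viewing vertices as trivial paths.

A minimum hitting set $X$ for $\cC$ is $1$-robust. Indeed, $W$ together with the vertices of $X$ in good blocks of $G-W$ is again a hitting set.

\begin{lemma}\label{lem:robust}
If a vertex set $A$ is $K$-robust, then every family of disjoint $A$-paths is $(3K+2)$-robust.
\end{lemma}

\begin{proof}
Given $W$, choose a root in each component of $G-W$. The \emph{top} $t(B)$ of a block $B$ is its vertex closest to the root. Call $B'$ a \emph{child} of $B$ if $t(B')$ lies in $B-t(B)$. Let $U$ be the set of tops of good blocks, and choose one good block for each top in $U$. Two chosen blocks meet only if one is a child of the other. They can thus be split into two families of disjoint blocks, which shows that $|U|\le2\nu$.

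Every good block of $G-W-U$ lies in $B-t(B)$ for a good block $B$ of $G-W$. For distinct blocks $B,B'$, one of $t(B),t(B')$ separates $B-t(B)$ from $B'-t(B')$. Suppose that a path avoids $W\cup U$ and has both ends in good blocks of $G-W-U$. Then both ends lie in the same good block of $G-W$, and hence so does the whole path. In a family of disjoint $A$-paths, this applies to all but at most
\[|W|+2\nu+K(|W|+3\nu)\le(3K+2)(|W|+\nu)\]
members.
\end{proof}

\begin{lemma}\label{lem:apaths}
Let $A\subseteq V(G)$, and suppose that one of the following holds:
\begin{enumerate}[\rm (a)]
\item there are at most $t$ disjoint $A$-paths with an edge in $F$;
\item there are at most $t$ disjoint mixed $A$-paths, and no vertex of $A$ is incident with edges of two colours.
\end{enumerate}
Then some set of at most $2t+\nu$ vertices meets every cycle of $\cC$ that meets $A$.
\end{lemma}

\begin{proof}
In case~(a), label the edges of $F$ with distinct basis vectors and all other edges with zero. In case~(b), take a basis vector $b_{v,c}$ for every vertex $v\notin A$ and every colour $c$, put $b_{v,c}=0$ for $v\in A$, and label an edge $uv$ of colour $c$ with $b_{u,c}+b_{v,c}$. In both cases the $A$-paths in question are exactly the non-zero ones. By Theorem~\ref{thm:paths}, a set $U$ of at most $2t$ vertices meets them all.

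A cycle of $\cC$ with two vertices in $A$ contains a non-zero $A$-path, and so meets $U$. Now let $C,C'\in\cC$ avoid $U$ and meet $A$ only in $a$ and $a'$, respectively, where $a\ne a'$. If they intersect, follow $C'$ from $a'$ to its first vertex on $C$, and continue along $C$ to $a$ in either direction. The two resulting $A$-paths share an edge and together cover $C$. So one of them is non-zero, which is impossible. Hence at most $\nu$ vertices of $A$ lie on cycles of $\cC$ avoiding $U$. We add these vertices to $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
We may assume that $1\le\nu<k$. Subdivide every edge once, and let both halves inherit its colour and its membership in $F$. This preserves $\nu$ and the minimum size of a hitting set.

Let $X$ be a minimum hitting set. By Lemma~\ref{lem:apaths}(a), there are at least $(|X|-\nu)/2$ disjoint $X$-paths with an edge in $F$. From each of them pick a subdividing vertex incident with $F$, and let $A$ be the set of these vertices. By Lemma~\ref{lem:robust}, the set $A$ is $5$-robust.

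Let $\cP$ be a largest family of disjoint mixed $A$-paths. By Lemma~\ref{lem:apaths}(b), a set $U$ of at most $2|\cP|+\nu$ vertices meets every cycle of $\cC$ that meets $A$. No vertex $a\in A$ lies in a good block of $G-U$. For such a block would contain an edge of $F$ at $a$ and an edge of another colour, and a cycle through both would belong to $\cC$. Therefore
\[(|X|-\nu)/2\le|A|\le5(2|\cP|+2\nu).\]

For each $Q\in\cP$, let $e_Q\in F$ be its first edge and let $f_Q$ be an edge of $Q$ of another colour. Split the colours uniformly at random into two classes. For some outcome, at least a quarter of the paths $Q$ have the colour of $e_Q$ in the first class and that of $f_Q$ in the second. Let $F_1$ consist of the edges $e_Q$ of these paths, and $F_2$ of their edges $f_Q$. Every $(F_1,F_2)$-cycle belongs to $\cC$.

By Lemma~\ref{lem:robust}, the family $\cP$ is $17$-robust. If $Q$ is contained in a block of $G-W$, then $e_Q$ and $f_Q$ lie on a common cycle of $G-W$. So Lemma~\ref{lem:two} applies with $K=34$. It gives $|\cP|=O(\nu\log2\nu)$, and thus $|X|=O(k\log k)$.
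\end{proof}

\subsection{Long cycles}

The next lemma holds, with the same proof, for arbitrary non-negative real edge lengths.

\begin{lemma}\label{lem:gap}
If no $F$-cycle of $G$ has length in $[\ell,3\ell)$, then the edges of $G$ can be coloured so that an $F$-cycle is long if and only if it is mixed.
\end{lemma}

\begin{proof}
For $e\in F$, let $B_e$ consist of $e$ and all edges of short cycles through $e$. We claim that any two of these sets are equal or disjoint. Let $f\in B_e\cap B_{e'}$ and $f'\in B_{e'}\setminus\{e\}$. Consecutive edges in the sequence $e,f,e',f'$ are equal or lie on a common short cycle. The union of these at most three cycles is $2$-connected and has total length less than $3\ell$. It contains a cycle through $e$ and $f'$, which must be short. Thus $B_{e'}\subseteq B_e$, and the claim follows by symmetry.

Use the distinct sets $B_e$ as colour classes, and one more colour for the remaining edges. Short $F$-cycles are then not mixed. Suppose that a long cycle through some $e\in F$ has all its edges in $B_e$, and let $D$ be a shortest such cycle. Its length is at least $3\ell$.

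Insert a vertex $o$ at the midpoint of $e$, and let $o'$ be the point opposite $o$ on $D$, again subdividing an edge if necessary. For $x\in V(D)$, let $h(x)$ be the distance from $o$ to $x$ along $D$. As $o$ and $o'$ lie on a common short cycle, there is an $o$--$o'$ path $R$ in $B_e$ of length less than $\ell/2$. It is a concatenation of edges of $D$ and $D$-paths.

Consider one of these $D$-paths, say $Q$, running from $x$ to $y$. Together with the $x$--$y$ arc of $D$ through $o$, it forms a cycle. If this cycle is short, then $h(y)<\ell$. If it is long, then by the choice of $D$ the path $Q$ is at least as long as the other arc, so $h(y)-h(x)$ is at most the length of $Q$. Hence, after the last vertex of $R\cap D$ with $h<\ell$, the value of $h$ grows by at most the length of $R$. It follows that $h(o')<3\ell/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
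Suppose that there are no $k$ disjoint long $F$-cycles. Delete the vertices of a maximal family of disjoint $F$-cycles with lengths in $[\ell,3\ell)$. This removes at most $3(k-1)\ell$ vertices. By Lemma~\ref{lem:gap} and Theorem~\ref{thm:mixed}, a further $O(k\log k)$ vertices meet all remaining long $F$-cycles.
\end{proof}

\subsection{The leading term}

We need one more lemma.

\begin{lemma}\label{lem:three}
Let $P$ be a path from $x_0$ to $x_3$ in a graph $R$ without long $F$-cycles. Let $x_1,x_2$ lie on $P$ in this order, and suppose that $M=x_1Px_2$ has length at least $16\ell$ and contains an edge of $F$. Then some set of at most two vertices separates $x_0Px_1$ from $x_2Px_3$ in $R$.
\end{lemma}

\begin{proof}
Suppose not. Contract $x_0Px_1$ to a vertex $u$ and $x_2Px_3$ to a vertex $v$, keeping parallel edges. There are then three internally disjoint $u$--$v$ paths $L_1,L_2,L_3$. Choose them so that their union $\Theta$ has as few edges outside $M$ as possible. Call the $\Theta$-paths contained in $M$ \emph{rungs}.

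No rung has both ends on one $L_i$. Otherwise it could replace the segment between its ends, and this segment has an edge outside $M$ because $M$ contains no cycle. Likewise, no two rungs between $L_i$ and $L_j$ have their ends in strictly opposite orders on these paths. Otherwise we could exchange the final segments of $L_i$ and $L_j$ along the two rungs, and again lose an edge outside $M$.

So the rungs between $L_i$ and $L_j$ can be numbered in such a way that their ends move weakly towards $v$ on both paths. No vertex is in three rungs. Hence the odd-numbered rungs are disjoint and lie on one $u$--$v$ path that zigzags between $L_i$ and $L_j$. The third path closes it to a cycle. The same holds for the even-numbered rungs. Thus six cycles cover all rungs, and two more cover $\Theta$.

One of these eight cycles has length at least $2\ell$. Since $\Theta\cup M$ is $2$-connected, an edge of $F$ in $M$ lies on a cycle that contains at least half of that one. Undoing the contractions gives a long $F$-cycle in $R$, a contradiction.
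\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume that $k\ge2$. Let $c$ be a sufficiently large absolute constant, and put $\eps=(ck^9/\ell)^{1/18}$. If $\eps>1$, the result follows from Theorem~\ref{thm:main}. So let $\eps\le1$. We show that a graph whose long $F$-cycles have packing number $\nu<k$ has a hitting set of size at most $f(\nu)$, where
\[f(0)=0\quad\text{and}\quad f(\nu)=\nu\ell+(2\nu-1)\eps\ell\quad\text{for }\nu\ge1.\]
This suffices, because $k\eps\ell=O(k^{3/2}\ell^{17/18})$.

Let $G$ be a counterexample with $\nu$ minimum. Then $\nu\ge1$. Since $f(\nu-1)+(1+\eps)\ell\le f(\nu)$,
\begin{equation}\label{eq:nodrop}
\text{deleting at most $(1+\eps)\ell$ vertices does not reduce the packing number.}
\end{equation}
Moreover, $f(\nu_1)+f(\nu_2)+\eps\ell=f(\nu_1+\nu_2)$ for $\nu_1,\nu_2\ge1$. Hence, whenever $|W|\le\eps\ell$, exactly one component of $G-W$ contains a long $F$-cycle. We denote it by $\beta(W)$. Put
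\[s=\lceil100/\eps\rceil,\qquad m=\Bigl\lfloor\frac{\ell}{100s^2}\Bigr\rfloor,\qquad r=\Bigl\lfloor\frac{m}{100s^2}\Bigr\rfloor.\]
As $c$ is large, we have $r\ge1$ and $10k\le m\le\eps\ell/100$, as well as $m=\Theta(\eps^2\ell)$ and $r=\Theta(\eps^4\ell)$.

Call a vertex set or subgraph \emph{thick} if it meets $\beta(W)$ for every $W$ with $|W|<m$. A thick set has at least $m$ vertices, and by Menger's theorem any two thick sets are joined by $m$ disjoint paths.

Let $X$ be a minimum hitting set. For $|W|\le\eps\ell$, the set $W\cup(X\cap V(\beta(W)))$ is also a hitting set. So at most $|W|$ vertices of $X$ lie outside $\beta(W)$. In particular, $X$ is thick.

\medskip
\noindent\textbf{Claim.} \emph{If $I,I'$ are thick paths and $|U|\le m/10$, then $G-U$ contains an $I$--$I'$ path of length at most $2r$.}
\medskip

Suppose not. Let $F_1$ be the set of edges of $F$ in $G-U$ whose ends both have distance at least $r$ from $I$ in $G-U$. Define $F_2$ in the same way for $I'$. Every edge of $F$ in $G-U$ lies in $F_1\cup F_2$.

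Take $m$ disjoint $I$--$X$ paths, and let $A$ be the set of their ends in $I$. For $|W|\le\eps\ell$, at most $2|W|$ vertices of $A$ lie outside $\beta(W)$. In particular, $A$ meets $\beta(W)$ if $|W|<m/2$. Choose $A'\subseteq V(I')$ in the same way.

Put $J=\lfloor m/20\rfloor$. We first show that $G-U$ contains $J$ disjoint $A$-paths that each have an edge in $F_1$, or $J$ disjoint $A'$-paths that each have an edge in $F_2$. If not, Theorem~\ref{thm:paths} gives a set $W_1\supseteq U$ of size at most $3m/10$ such that $G-W_1$ has no path of either kind. For $i=1,\dots,k$, choose a long $F$-cycle $C_i$ in $G-W_i$ and define $W_{i+1}$ as follows. Say $C_i$ has an edge in $F_1$. Two disjoint $C_i$--$A$ paths in $G-W_i$ would yield an $A$-path through that edge. So some vertex $x_i$ separates $C_i$ from $A$ in $G-W_i$, and we put $W_{i+1}=W_i\cup\{x_i\}$. Since $A$ meets $\beta(W_{i+1})$, the cycle $C_i$ avoids $\beta(W_{i+1})$, which contains all later cycles. Thus $C_1,\dots,C_k$ are disjoint, a contradiction.

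By symmetry, we may assume that there are $J$ such $A$-paths. Each contains an $I$-path through an edge of $F_1$. We choose one from each and call these $I$-paths \emph{ears}. The ears are disjoint and have length at least $r$. An $A$-path that avoids $W$ and has an end in $\beta(W)$ lies in $\beta(W)$. Therefore
\begin{equation}\label{eq:ears}
\text{for $|W|\le\eps\ell$, at most $3|W|$ ears are disjoint from $\beta(W)$.}
\end{equation}

The ends of each ear bound an interval of $I$. Among these $J$ intervals, at least $\sqrt J$ are pairwise disjoint or at least $\sqrt J$ have a common vertex. In the first case, one path passes through all the corresponding ears. In the second case, all left ends precede all right ends. By the Erd\H os-Szekeres theorem on monotone subsequences, at least $J^{1/4}$ of these ears have their right ends in the same order as their left ends, or in the reverse order. One path zigzags through all of them. In either case some path $H$ contains at least $J^{1/4}$ ears.

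We apply Lemma~\ref{lem:windows} to $H$ and the long $F$-cycles, with $d=3$, $\lambda=2$ and $p=8$. Here $z=O(k\log k)$. Put $b=\lceil16\ell/r+3(z+5)\rceil$, and choose $Y\subseteq V(H)$ with $|Y|\ge J^{1/4}/b$ such that at least $b$ ears lie between any two vertices of $Y$. The hypotheses of the lemma then hold. We have
\[J^{1/4}=\Omega(c^{1/4}k^{9/4}\eps^{-4})\quad\text{and}\quad bz=O\bigl((k\log k)^2\eps^{-4}\bigr).\]
So $|Y|/8>z$ for large $c$, and there is a window $P$.

Apply Lemma~\ref{lem:three} to $P$ in $R_P$, once with $M=y_3Py_4$ and once with $M=y_5Py_6$. It gives at most four vertices that separate $y_4Py_5$ from both flanks in $R_P$. Add them to $Z$ to obtain a set $W$ with $|W|\le z+4\le\eps\ell$. By Lemma~\ref{lem:windows}(ii), the path $y_4Py_5$ avoids $\beta(W)$. But it contains more than $3|W|$ ears, contrary to~\eqref{eq:ears}. This proves the claim.

\medskip
For a path $D$, let $q(D)$ be the largest number of disjoint thick subpaths of $D$. Choose a long cycle $C$ and an edge $e=uv\in F$ on it such that $q=q(D)$ is minimum, where $D=C-e$.

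Starting at $u$, cut $D$ greedily into minimal thick subpaths and a remainder that is not thick. There are at most $q+1$ pieces. Each piece avoids $\beta(W)$ for some $W$ with $|W|\le m$: for a thick piece, take a set witnessing that the piece without its last vertex is not thick, and add that vertex. After deleting all these sets $W$, every long $F$-cycle is disjoint from $C$, so the packing number drops. By~\eqref{eq:nodrop},
\[(q+1)m>(1+\eps)\ell.\]
Consequently $q\ge\ell/m\ge100s^2$, and $g=q-\lceil\ell/m\rceil$ satisfies
\[g\ge\eps q/2-2\ge\eps q/3\ge100.\]
Partition $V(D)$ into thick subpaths $I_1,\dots,I_q$, in order from $u$ to $v$, and write $\pi(x)=i$ for $x\in V(I_i)$.

A \emph{shortcut} is a $u$--$v$ path $D'$ in $G-e$ that is a concatenation of at most five subpaths of $D$ and at most four other paths, with the following properties. Each of the other paths has fewer than $m$ vertices. The subpaths of $D$ contain all but at most $g$ of the $I_i$, and they are disjoint from at least nine of the $I_i$. We observe that
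\begin{equation}\label{eq:shortcut}
\text{there is no shortcut.}
\end{equation}
Indeed, $D'+e$ would be a cycle with at least $(q-g)m\ge\ell$ vertices. A thick subpath of $D'$ either lies in one of the subpaths of $D$ or contains one of the at most eight ends of the other paths. So $q(D')\le(q-9)+8$, contrary to the choice of $C$ and $e$. We complete the proof by finding a shortcut.

Let $1\le i\le q$, and let $U\supseteq\{u,v\}$ have size at most $m/10$. We show that $G-U$ contains a $D$-path of length at most $2r$ whose ends $x,y$ satisfy
\begin{equation}\label{eq:chord}
|\pi(x)-i|\le9\quad\text{and}\quad|\pi(y)-i|>g/2.
\end{equation}
By the claim, $G-U$ has a path $R$ of length at most $2r$ from $I_i$ to some $I_j$ with $|i-j|\ge10$. Let $y$ be the first vertex of $R$ on $D$ with $|\pi(y)-i|\ge10$; by symmetry, say $\pi(y)>i$. Let $x'$ be the last vertex of $R$ on $D$ before $y$ with $\pi(x')\le i$. All inner vertices of $x'Ry$ on $D$ lie in $I_{i+1},\dots,I_{i+9}$, and $\pi(x')\ge i-9$. If $\pi(y)-i\le g/2$, then $uDx'\cup x'Ry\cup yDv$ is a shortcut. So $\pi(y)-i>g/2$. If $x$ is the last vertex of $R$ on $D$ before $y$, then $xRy$ is the required $D$-path.

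Divide $1,\dots,q$ into $s$ intervals of nearly equal size, called \emph{zones}, and number them in order. Each zone has at least $100s$ and at most $g/10$ elements. A vertex $x$ of $D$ belongs to the zone containing $\pi(x)$. In each zone choose $s+1$ indices that differ pairwise by at least $30$ and are at distance at least $10$ from the ends of the zone. For each chosen index $i$, take a $D$-path as in~\eqref{eq:chord}, and call it a \emph{chord}. Since $s(s+1)(2r+1)+2\le m/10$, we can choose the chords one by one so that they are pairwise disjoint and avoid $u$ and $v$.

Each chord starts in the zone of its index and ends in a different zone that is not adjacent to it. For every zone $\alpha$, two of its $s+1$ chords end in the same zone $\alpha'$. Fix such a pair for each $\alpha$. Between the two starting vertices of a pair lie at least nine of the $I_i$.

Let the ends of a pair be $a_1,a_2,b_1,b_2$, in this order on $D$. Suppose that its chords join $a_1$ to $b_1$ and $a_2$ to $b_2$. Then the two chords, together with $uDa_1$, $b_1Da_2$ and $b_2Dv$, form a shortcut. Hence in every pair the chords join $a_1$ to $b_2$ and $a_2$ to $b_1$.

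Choose a zone $\alpha$ for which $|\alpha-\alpha'|$ is minimum, and a zone $\gamma$ strictly between $\alpha$ and $\alpha'$. By minimality, $\gamma'$ lies outside the closed interval bounded by $\alpha$ and $\alpha'$. So the pairs of $\alpha$ and $\gamma$ cross. We can name their ends
\[a_1,a_2,c_1,c_2,b_1,b_2,d_1,d_2\]
in the order along $D$, so that the four chords join $a_1$ to $b_2$, $a_2$ to $b_1$, $c_1$ to $d_2$ and $c_2$ to $d_1$. These chords link
\[uDa_1,\quad b_2Dd_1,\quad c_2Db_1,\quad a_2Dc_1,\quad d_2Dv\]
into a $u$--$v$ path. The five subpaths contain every $I_i$ outside four zones, and they avoid at least nine of the $I_i$. This is a shortcut, contrary to~\eqref{eq:shortcut}.
\end{proof}

\section{Conclusion}

We end with two extensions and the questions that remain.

Bruhn, Joos and Schaudt~\cite{BJS18} also consider vertex weights in $[0,\ell]$. For $S$-cycles of weight at least $\ell$, they obtain a hitting set of weight $O(\ell k\log k)$. Suppose more generally that the weights lie in $[0,\omega]$, and let the length of an edge be the average weight of its ends. Since Lemma~\ref{lem:gap} allows real lengths, the proof of Theorem~\ref{thm:main} gives a hitting set of weight $3(k-1)\ell+O(\omega k\log k)$.

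When $S=V(G)$, the factor $3$ in Theorem~\ref{thm:main} can be lowered to $2$. Suppose that no cycle has length in $[\ell,2\ell)$. The union of two short cycles with a common edge has fewer than $2\ell$ edges, so being equal or lying on a common short cycle is an equivalence relation on the edges. Suppose that a class contains a long cycle, and let $D$ be a shortest one. Two opposite vertices of $D$ are at distance at least $\ell$ on $D$, but less than $\ell/2$ within the class. So some $D$-path in the class is shorter than both arcs between its ends. Together with the longer arc it forms a shorter long cycle, a contradiction. The long cycles are thus the mixed ones, and Theorem~\ref{thm:mixed} applies.

\medskip
Theorem~\ref{thm:main} determines the order of the optimal bound for all $k$ and $\ell$. Theorem~\ref{thm:sharp} determines its leading term only when $k$ is small compared with $\ell$, and we have not been able to remove this restriction. We expect the following common strengthening.

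\begin{conjecture}
In a graph without $k$ disjoint $S$-cycles of length at least $\ell$, some set of $(k-1)\ell+O(k\log k)$ vertices meets all such cycles.
\end{conjecture}

Two further problems seem natural.
\begin{enumerate}
\item Our proofs use minimum hitting sets and give no efficient algorithm as they stand. Can one of the outcomes of Theorem~\ref{thm:main} be found in FPT time with parameter $\ell$, as is done in~\cite{BJS18} for Theorem~\ref{thm:bjs}?
\item If a graph does not have $k$ disjoint cycles that each contain at least $p$ vertices of $S$, do $O(k(p+\log k))$ vertices meet all such cycles? The weighted bound above does not answer this, as it does not count vertices of weight zero.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AK26}
J.~Ahn and O.~Kwon, \emph{Erd\H{o}s-P\'osa property for induced packings of long $S$-cycles}, arXiv:2608.22349.

\bibitem{BBR07}
E.~Birmel\'e, J.A.~Bondy, and B.~Reed, \emph{The Erd\H{o}s-P\'osa property for long circuits}, Combinatorica \textbf{27} (2007), 135--145.

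\bibitem{BL81}
J.A.~Bondy and S.C.~Locke, \emph{Relative lengths of paths and cycles in 3-connected graphs}, Discrete Math. \textbf{33} (1981), 111--122.

\bibitem{BJS18}
H.~Bruhn, F.~Joos, and O.~Schaudt, \emph{Long cycles through prescribed vertices have the Erd\H{o}s-P\'osa property}, J.~Graph Theory \textbf{87} (2018), 275--284.

\bibitem{CGGGLS06}
M.~Chudnovsky, J.~Geelen, B.~Gerards, L.~Goddyn, M.~Lohman, and P.~Seymour, \emph{Packing non-zero $A$-paths in group-labelled graphs}, Combinatorica \textbf{26} (2006), 521--532.

\bibitem{EP65}
P.~Erd\H{o}s and L.~P\'osa, \emph{On independent circuits contained in a graph}, Canad. J. Math. \textbf{17} (1965), 347--352.

\bibitem{FH14}
S.~Fiorini and A.~Herinckx, \emph{A tighter Erd\H{o}s-P\'osa function for long cycles}, J.~Graph Theory \textbf{77} (2014), 111--116.

\bibitem{GKN19}
A.~Gir\~ao, T.~Kittipassorn, and B.~Narayanan, \emph{Long cycles in Hamiltonian graphs}, Israel J. Math. \textbf{229} (2019), 269--285.

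\bibitem{HJW19}
T.~Huynh, F.~Joos, and P.~Wollan, \emph{A unified Erd\H{o}s-P\'osa theorem for constrained cycles}, Combinatorica \textbf{39} (2019), 91--133.

\bibitem{KKM11}
N.~Kakimura, K.~Kawarabayashi, and D.~Marx, \emph{Packing cycles through prescribed vertices}, J.~Combin. Theory Ser.~B \textbf{101} (2011), 378--381.

\bibitem{MZ}
J.~Ma and C.~Zu, \emph{Towards a conjecture of Birmel\'e-Bondy-Reed on the Erd\H{o}s-P\'osa property of long cycles}, arXiv:2112.14065.

\bibitem{MRS14}
D.~Meierling, D.~Rautenbach, and T.~Sasse, \emph{The Erd\H{o}s-P\'osa property for long circuits}, J.~Graph Theory \textbf{77} (2014), 251--259.

\bibitem{MNSW17}
F.~Mousset, A.~Noever, N.~\v{S}kori\'c, and F.~Weissenberger, \emph{A tight Erd\H{o}s-P\'osa function for long cycles}, J.~Combin. Theory Ser.~B \textbf{125} (2017), 21--32.

\bibitem{PW12}
M.~Pontecorvi and P.~Wollan, \emph{Disjoint cycles intersecting a set of vertices}, J.~Combin. Theory Ser.~B \textbf{102} (2012), 1134--1141.

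\bibitem{Sim67}
M.~Simonovits, \emph{A new proof and generalizations of a theorem of Erd\H{o}s and P\'osa on graphs without $k+1$ independent circuits}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 191--206.

\end{thebibliography}

\end{document}
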